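\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{remark}[dfn]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\title[Sharp conditions for an inverse source problem]{Sharp conditions for the inverse source problem for first-order hyperbolic equations with time-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the recovery of $f(x)$ in $A^0\partial_tu+A\cdot\nabla u+pu=Rf$ from one measurement on the outflow boundary, when all coefficients depend on space and time. For non-vanishing $A$, we show that Lipschitz stability holds for every admissible $R$ if and only if the characteristics issued at time zero reach the boundary within the observation time and the direction of $A$ is independent of time on the region they sweep out. For fields whose direction may vary, and which increase some function of $x$, we prove uniqueness when the coefficients are $C^1$ in time and Gevrey of order at most $2$ in space, and logarithmic stability below order $2$. The order $2$ is sharp. Uniqueness also fails for real $C^\infty$ fields arbitrarily close to a constant, with $A^0=R=1$ and $p=0$.
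\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper, $\Omega$ is a bounded Lipschitz domain in $\R^d$ with outer unit normal $\nu$, $T$ is a positive number, and $Q:=\Omega\times(0,T)$. Given real coefficients $A^0\in C^1(\overline Q)$, $A^0>0$, and $A\in C^1(\overline Q;\R^d)$, we write
\[Pu:=A^0(x,t)\partial_tu+A(x,t)\cdot\nabla u.\]
The lateral boundary $\partial\Omega\times(0,T)$ splits into the outflow part $\Sigma_+$, where $A\cdot\nu>0$, and its complement $\Sigma_-$. Our subject is the determination of $f$ from $u|_{\Sigma_+}$ in
\begin{equation}\label{problem}
\begin{cases}Pu+p(x,t)u=R(x,t)f(x)&\text{in }Q,\\ u=0&\text{on }\Sigma_-,\\ u(\cdot,0)=0&\text{on }\Omega.\end{cases}
\end{equation}

\subsubsection*{State of the art}
The usual approach is that of Bukhgeim and Klibanov \cite{BK}: one differentiates in $t$, so that $f$ becomes an initial value, and applies a Carleman estimate. It was carried out for radiative transport by Klibanov and Pamyatnykh \cite{KP} and Machida and Yamamoto \cite{MY}. For $A^0=1$ and $A=A(x)$, see Gaitan and Ouzzane \cite{GO}, G\"olgeleyen and Yamamoto \cite{GY}, and Cannarsa, Floridia, G\"olgeleyen, and Yamamoto \cite{CFGY}. More recently, Cannarsa, Floridia, and Yamamoto \cite{CFY} obtained Lipschitz stability for large $T$ whenever a directed graph associated with $A(x)$ has no closed loop.

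For time-dependent principal parts, the closest result is due to Floridia and Takase \cite[Theorem 2.11]{FT}. For non-vanishing $A\in C^2$ and $|R(\cdot,0)|\ge m_0>0$, they proved
\begin{equation}\label{FTestimate}
\|f\|_{L^2(\Omega)}\le C\big(\|u\|_{L^2(\Sigma_+)}+\|\partial_tu\|_{L^2(\Sigma_+)}\big)
\end{equation}
under three hypotheses. First, $A(\cdot,0)$ is \emph{dissipative}: its maximal integral curves are defined on finite intervals, whose left endpoint $\sigma_-(x)$ belongs to $C(\overline\Omega)\cap H^2(\Omega)$. Second, $T$ exceeds $T_0$, the greatest length of these curves multiplied by $\sup A^0/\min|A|$. Third,
\begin{equation}\label{spd}
|\partial_tA(x,t)\cdot\xi|\le C|A(x,t)\cdot\xi|\quad\text{for all }(x,t)\in\overline Q,\ \xi\in\R^d.
\end{equation}
As they observed, \eqref{spd} allows the speed of $A$ to depend on time but not its direction. Local H\"older estimates were later given in \cite{FT2}. We know of no result, positive or negative, on the inverse problem for \eqref{problem} when the direction of $A$ depends on time.

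\subsubsection*{Purpose of this paper}
One would like to have \eqref{FTestimate} in the minimal time, without dissipativity and without \eqref{spd}. We show that the first two aims can be achieved and that the third cannot. Theorem \ref{stability} gives a two-sided estimate under two geometric conditions, and Theorem \ref{necessity} shows that both conditions are necessary.

We then ask what survives when the direction of $A$ varies. Theorem \ref{gevrey} gives uniqueness for coefficients of Gevrey order $\sigma\le2$ in $x$, and logarithmic stability for $\sigma<2$. Theorem \ref{counter} shows that uniqueness fails for every $\sigma>2$, and also for $C^\infty$ coefficients.

We use characteristics and duality instead of Carleman estimates, but several ideas are borrowed. The differentiation in $t$ comes from \cite{BK}, and the use of the length of integral curves as a weight comes from \cite{FT}. Theorem \ref{gevrey} is proved by a Holmgren-type argument, with a loss of derivatives handled as in the Gevrey theory of weakly hyperbolic equations of Leray and Ohya. The counterexample superposes modes of increasing frequency, each overtaken by the next, as in the constructions of Pli\'s and Cohen (see \cite[Section 13.6]{H}). Placing the modes on concentric shells follows Boman's example for weighted Radon transforms \cite{B}. In our example there is no weight, and the cancellation comes from a resonant oscillation of the characteristics. Similar contrasts between smooth and analytic coefficients occur in \cite{B,BQ} and, for controllability times, in Coron and Nguyen \cite{CN}.

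\subsubsection*{Structure of this paper}
Section \ref{statements} contains the definitions and the main results. Section \ref{tools} collects lemmas on characteristics and on Gevrey norms, and Section \ref{proofs} proves the main results. Three auxiliary lemmas are proved in the Appendix.

\section{Preliminary and statements of main results}\label{statements}
Coefficients on $\overline Q$ are understood to be restrictions of functions of the same regularity defined near $\overline Q$. We set
\[a:=A/A^0,\quad q:=p/A^0,\quad r:=R/A^0,\quad L:=\partial_t+a\cdot\nabla,\]
so that the equation reads $Lu+qu=rf$. We extend $a$ to $\R^d\times[0,T]$ with compact support, and define the \emph{characteristics} by
\[\partial_tX(t,x)=a(X(t,x),t),\qquad X(0,x)=x.\]

\begin{dfn}
For $x\in\Omega$, let $\tau(x)$ be the first $t\in[0,T]$ with $X(t,x)\in\partial\Omega$, and let $\tau(x):=\infty$ if there is none. The swept region is
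\[D:=\{(X(t,x),t)\mid x\in\Omega,\ 0\le t\le T,\ t<\tau(x)\}.\]
If $\tau(x)\le T$, the exit point is $e(x):=(X(\tau(x),x),\tau(x))$. The set of all exit points is denoted by $\Sigma_0$.
\end{dfn}

The set $D$ is relatively open in $\Omega\times[0,T]$. We write $\xi\wedge\eta=0$ when $\xi$ and $\eta$ are linearly dependent, and consider the conditions
\begin{gather}
A\ne0\quad\text{on }\overline Q,\label{nonzero}\\
\tau(x)\le T\quad\text{for all }x\in\Omega,\label{exit}\\
\partial_tA\wedge A=0\quad\text{on }D.\label{direction}
\end{gather}
The class of solutions in \cite{FT} is $\mathcal H:=\{u\mid u,\partial_tu\in H^1(Q)\}$.

For $\sigma>1$ and an open set $U\subset\R^d$, the Gevrey class $G^\sigma(U)$ consists of the smooth functions with $|\partial^\beta g|\le C^{|\beta|+1}|\beta|!^\sigma$ on $U$ for some $C$ and all $\beta$. We denote by $\mathcal G^\sigma(U)$ the functions on $U\times[0,T]$ for which all $\partial_x^\beta g$ and $\partial_t\partial_x^\beta g$ are continuous and obey such a bound uniformly in $t$. We use the standard facts that Gevrey classes are stable under products, compositions, and division by functions bounded away from zero, and that they contain cut-off functions and mollifiers \cite{Ro}.

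\subsection{Inverse source problems}

\begin{thm}\label{stability}
Assume \eqref{nonzero}, \eqref{exit}, and \eqref{direction}. Let $p,R\in W^{1,1}(0,T;L^\infty(\Omega))$ with $|R(\cdot,0)|\ge m_0>0$ a.e. Then there is $C>0$ such that
\begin{equation}\label{twosided}
C^{-1}\|f\|_{L^2(\Omega)}^2\le\int_{\Sigma_0}|\partial_tu|^2\,(A\cdot\nu)\,dSdt\le C\|f\|_{L^2(\Omega)}^2
\end{equation}
for all $f\in L^2(\Omega)$ and $u\in\mathcal H$ satisfying $Pu+pu=Rf$ and $u(\cdot,0)=0$. In particular, $\|f\|_{L^2(\Omega)}\le C\|\partial_tu\|_{L^2(\Sigma_+)}$.
\end{thm}

\begin{remark}
The hypotheses of \cite{FT} imply ours. Indeed, \eqref{spd} gives \eqref{direction} on all of $\overline Q$. The characteristics then follow the integral curves of $A(\cdot,0)$ with speed at least $\min|A|/\sup A^0$, so $\tau\le T_0$. The converse fails already for $A^0=1$ and $A=e_1$ on the unit ball with $d\ge2$. There $\sigma_-=-x_1-(1-x_2^2-\dots-x_d^2)^{1/2}$ is not in $H^2(\Omega)$, whereas Theorem \ref{stability} applies for every $T\ge2$.
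\end{remark}

\begin{thm}\label{necessity}
Let $A^0,A,p$ be of class $C^\infty$ on $\overline Q$, assume \eqref{nonzero}, and let $\partial\Omega$ be $C^1$ outside a closed set of surface measure zero. Suppose that \eqref{exit} or \eqref{direction} fails. Then there are $R\in C^\infty(\overline Q)$ with $R(\cdot,0)=1$ and solutions $(u_j,f_j)\in C^\infty(\overline Q)\times C_c^\infty(\Omega)$ of \eqref{problem} such that
\[\|f_j\|_{L^2(\Omega)}\to\infty,\qquad\sup_j\max_{\partial\Omega\times[0,T]}\big(|u_j|+|\nabla_{x,t}u_j|\big)<\infty.\]
\end{thm}

In this setting, therefore, \eqref{FTestimate} holds for every smooth $R$ with $R(\cdot,0)\ne0$ on $\overline\Omega$ if and only if \eqref{exit} and \eqref{direction} hold. We do not claim that \eqref{direction} is necessary for each individual $R$.

The next theorem does not assume \eqref{direction}. Its geometric hypotheses are
\begin{gather}
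A(x,t)\cdot\nabla\varphi(x)>0\ \text{on }\overline Q\quad\text{for some }\varphi\in C^1(\R^d),\label{monotone}\\
\text{no characteristic stays in }\overline\Omega\text{ throughout }[0,T].\label{strictexit}
\end{gather}
For example, they hold for $A^0=1$ and any field with first component $1$, as soon as $T>\operatorname{diam}\Omega$. We extend $f$ by zero and write $\hat f$ for its Fourier transform.

\begin{thm}\label{gevrey}
Let $1<\sigma\le2$, and let $A^0,A,p,R$ belong to $\mathcal G^\sigma$ on a neighborhood of $\overline\Omega$. Assume \eqref{monotone}, \eqref{strictexit}, and $R(\cdot,0)\ne0$ on $\overline\Omega$. Let $f\in L^2(\Omega)$ and $u\in H^1(Q)$ satisfy \eqref{problem}, and put $\mathcal E:=\|u\|_{L^1(\Sigma_+)}$.
\begin{enumerate}
\item[(i)] If $\mathcal E=0$, then $f=0$.
\item[(ii)] If $\sigma<2$, then $|\hat f(\xi)|\le C\mathcal E\exp(C|\xi|^{1/\sigma})$ for all $\xi\in\R^d$. If moreover $\|f\|_{H^s(\R^d)}\le M$ with $s>0$, then
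\[\|f\|_{L^2(\Omega)}\le CM\big(\log(2+M/\mathcal E)\big)^{-s\sigma}.\]
\end{enumerate}
The constants do not depend on $u$, $f$, or $M$.
\end{thm}

We do not know whether the logarithmic modulus is optimal. The restriction $\sigma\le2$ is optimal, by the following result.

\begin{thm}\label{counter}
Let $d\ge2$, let $B$ be an open ball, and let $\varepsilon>0$. There are real functions $\alpha(x,t)$, $u(x,t)$, and $f\in C^\infty(\R^d)$, all vanishing for $x\notin B$, such that $f\not\equiv0$, $\alpha(\cdot,0)=0$, and
\[\partial_tu+\partial_1u+\alpha\,\partial_2u=f(x)\quad\text{in }\R^d\times[0,T],\qquad u(\cdot,0)=0.\]
They can be chosen with either of the following properties.
\begin{enumerate}
\item[(a)] $\alpha,u\in C^\infty$ and $\|\alpha\|_{C^N}<\varepsilon$, for a prescribed $N$.
\item[(b)] $\alpha\in\mathcal G^\sigma(\R^d)$, $u\in C^2$, and $\|\alpha\|_{C^1}<\varepsilon$, for a prescribed $\sigma>2$.
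\end{enumerate}
\end{thm}

Taking $\overline B\subset\Omega$ gives non-uniqueness for $A=e_1+\alpha e_2$, in every domain and for every $T$. On the unit cube with $T>1$, example (a) satisfies all the hypotheses of \cite[Theorem 2.11]{FT} except \eqref{spd}.

\subsection{Inverse coefficient problems}
Consider two solutions $u_1,u_2\in\mathcal H$ of
\begin{equation}\label{coefficient}
Pu_i+p_i(x)u_i=0\quad\text{in }Q,\qquad u_i(\cdot,0)=u_0.
\end{equation}

\begin{cor}\label{ICP}
\begin{enumerate}
\item[(i)] Assume \eqref{nonzero}--\eqref{direction}, $|u_0|\ge m_0>0$, $\|p_i\|_{L^\infty(\Omega)}\le M$, and $\|u_2\|_{H^1(0,T;L^\infty(\Omega))}\le M$. Then
\[\|p_1-p_2\|_{L^2(\Omega)}\le C\|\partial_tu_1-\partial_tu_2\|_{L^2(\Sigma_0)},\]
where $C$ depends only on $\Omega,T,P,m_0$, and $M$.
\item[(ii)] Let $P$ be the operator of Theorem \ref{counter}(a), with $\overline B\subset\Omega$. Then there are smooth $p_1\ne p_2$ and smooth solutions of \eqref{coefficient} with $u_0=1$ and $u_1=u_2=1$ on $\partial\Omega\times(0,T)$.
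\end{enumerate}
\end{cor}

\section{Characteristics and Gevrey estimates}\label{tools}
\subsection{Characteristics}

\begin{lem}\label{trace}
Assume \eqref{exit}, and put $J(x):=\det D_xX(\tau(x),x)$, which lies between two positive constants. Then $a\cdot\nu\ge0$ a.e. on $\Sigma_0$, and
\begin{equation}\label{area}
\int_\Omega g(e(x))J(x)\,dx=\int_{\Sigma_0}g\,(a\cdot\nu)\,dSdt
\end{equation}
for every Borel function $g\ge0$. If $w\in H^1(Q)$, then for a.e. $x\in\Omega$ the function $t\mapsto w(X(t,x),t)$ is absolutely continuous on $[0,\tau(x)]$. Its derivative is $(Lw)(X(t,x),t)$, and its end values are the traces $w(x,0)$ and $w(e(x))$.
\end{lem}

The proof is in the Appendix. The next lemma provides the weight, for which we need no regularity beyond measurability.

\begin{lem}\label{length}
Assume \eqref{nonzero}--\eqref{direction}. Put $c:=\min_{\overline Q}|a|$ and
\[\ell(x):=\int_0^{\tau(x)}|\partial_tX(t,x)|\,dt.\]
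Then $\ell$ is a bounded Borel function, and $\ell(X(t,x))\le\ell(x)-ct$ for $0\le t<\tau(x)$.
\end{lem}

\begin{proof}
The function $\tau$ is lower semicontinuous and bounded, which gives the first assertion. Let $D_0$ be the set of $(y,t)$ with $\{y\}\times[0,t]\subset D$. It is relatively open and contains $\Omega\times\{0\}$. By \eqref{direction}, the unit field $a/|a|$ is independent of $t$ on $D_0$.

We claim that $D_0=D$. Otherwise, for some $\gamma=X(\cdot,x)$ there is a first time $t_1\in(0,\tau(x))$ with $(\gamma(t_1),t_1)\notin D_0$. By continuity,
\[a(\gamma(\theta),s)=\mu(\theta,s)\gamma'(\theta),\qquad0\le s\le\theta\le t_1,\]
where $\mu$ is positive and Lipschitz, and $\mu(\theta,\theta)=1$. Given $s_1\in[0,t_1]$, solve $\theta'(s)=\mu(\theta(s),s)$ backward from $\theta(s_1)=t_1$. The solution is increasing and cannot cross the solution $\theta=s$, so it exists on $[0,s_1]$ with values in $[0,t_1]$. Hence $\gamma(\theta(s))$ is a characteristic that stays in $\Omega$ and reaches $\gamma(t_1)$ at time $s_1$. Thus $(\gamma(t_1),s_1)\in D$ for all $s_1\le t_1$, a contradiction.

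Consequently $X(\cdot,x)$ parametrizes the integral curve of $a(\cdot,0)/|a(\cdot,0)|$ from $x$ to its first point on $\partial\Omega$, and $\ell(x)$ is the length of this arc. The arc starting at $X(t,x)$ is a tail of it, and the part removed has length at least $ct$.
\end{proof}

\subsection{Gevrey estimates}
Theorem \ref{gevrey} uses truncated norms. Given $\rho_0>0$ and an integer $n\ge1$, put
\[\rho:=\rho_0n^{1-\sigma},\qquad|g|_m:=\sum_{|\beta|\le m}\frac{\rho^{|\beta|}}{\beta!}\|\partial^\beta g\|_{L^\infty(\R^d)},\quad0\le m\le n.\]

\begin{lem}\label{transport}
We have $|gh|_m\le|g|_m|h|_m$ and $|\partial_ig|_{m-1}\le(m/\rho)|g|_m\le\rho_0^{-1}n^\sigma|g|_m$. Let $\mathcal A$ be a family of functions that satisfy a common $G^\sigma(\R^d)$ bound and include $a^i(\cdot,t)$ and $b(\cdot,t)$ for all $i$ and $t$. If $\rho_0$ is small enough, then $|h|_m\le C$ for $h\in\mathcal A$, and solutions of $Lz=bz+F$ satisfy
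\[|z(t)|_m\le e^{Cn(t-s)}\Big(|z(s)|_m+\int_s^t|F(t')|_m\,dt'\Big),\qquad0\le s\le t\le T,\]
with $C$ independent of $m$ and $n$.
\end{lem}

Theorem \ref{counter} uses full norms. Let $m_0=m_1=1$, and let $m_j/m_{j-1}$ be non-decreasing. For $g$ smooth near a set $V$, put
\[\|g\|_{V,\rho}:=\sum_\beta\frac{\rho^{|\beta|}}{\beta!\,m_{|\beta|}}\sup_V|\partial^\beta g|,\qquad\|g\|_V:=\|g\|_{V,1}.\]

\begin{lem}\label{composition}
We have $\|gh\|_{V,\rho}\le\|g\|_{V,\rho}\|h\|_{V,\rho}$. If $Y(x)=x+y(x)$ maps $V$ into $V'\subset\R^d$ and $\|y_i\|_{V,\rho}\le\rho$ for all $i$, then $\|g\circ Y\|_{V,\rho}\le\|g\|_{V',2\rho}$.
\end{lem}

Both lemmas are proved in the Appendix. We shall also use the elementary inequality
\begin{equation}\label{series}
\sum_{j\ge0}\frac{z^j}{j!^\theta}\le\Big(\sum_{j\ge0}\frac{z^{j/\theta}}{j!}\Big)^\theta=\exp(\theta z^{1/\theta}),\qquad z\ge0,\ \theta\ge1.
\end{equation}

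\section{Proofs of main results}\label{proofs}
\subsection{Proof of Theorem \ref{stability}}
By \eqref{direction}, $\partial_ta=\phi a$ on $D$, where $\phi:=\partial_ta\cdot a/|a|^2$ is bounded. Put $v:=\partial_tu\in H^1(Q)$. Differentiating the equation and replacing $a\cdot\nabla u$ by $rf-qu-v$, we get
\begin{equation}\label{veq}
Lv+(q-\phi)v=(\partial_tr-\phi r)f-(\partial_tq-\phi q)u\quad\text{in }D.
\end{equation}
Since $u\in C([0,T];H^1(\Omega))$ and $v\in C([0,T];L^2(\Omega))$, the original equation at $t=0$ gives $v(\cdot,0)=r(\cdot,0)f$. Define
\[k(t):=1+\|\partial_tr(\cdot,t)\|_{L^\infty(\Omega)},\qquad F(x):=\int_0^{\tau(x)}k(t)|f(X(t,x))|\,dt.\]

By Lemma \ref{trace}, we may integrate both equations along almost every characteristic. The equation for $u$ gives $|u(X(t,x),t)|\le CF(x)$. Since $\partial_tq\in L^1(0,T;L^\infty(\Omega))$, equation \eqref{veq} then gives
\begin{equation}\label{pointwise}
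|v(e(x))-\mu(x)r(x,0)f(x)|\le CF(x),
\end{equation}
where the integrating factor $\mu$ satisfies $C^{-1}\le\mu\le C$. Lemma \ref{length}, Minkowski's inequality, and the change of variables $y=X(t,x)$ yield, for $s\ge0$,
\begin{equation}\label{volterra}
\|e^{-s\ell}F\|_{L^2(\Omega)}\le C\Big(\int_0^Tk(t)e^{-sct}dt\Big)\|e^{-s\ell}f\|_{L^2(\Omega)}.
\end{equation}

Taking $s=0$, we obtain $\|v\circ e\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)}$. For the reverse inequality, note that the integral in \eqref{volterra} tends to zero as $s\to\infty$, because $k\in L^1(0,T)$. For a fixed large $s$, \eqref{pointwise} and the lower bound on $|r(\cdot,0)|$ therefore give $\|e^{-s\ell}f\|_{L^2(\Omega)}\le C\|v\circ e\|_{L^2(\Omega)}$. As $\ell$ is bounded, \eqref{twosided} follows from \eqref{area}.\qed

\subsection{Proof of Theorem \ref{necessity}}
Extend $a$, $q$, and $w_0:=1/A^0(\cdot,0)$ smoothly in $x$ to $\R^d$. Put $E(x,t):=\exp\int_0^tq(X(s,x),s)\,ds$. Any smooth real $W$ with $W(\cdot,0)=w_0$ defines a smooth $R$ with $R(\cdot,0)=1$ through $r(X(t,x),t)=W(x,t)/E(x,t)$. The solution on the whole space with zero initial value is
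\[\tilde u(X(t,x),t)=E(x,t)^{-1}\int_0^tW(x,s)f(X(s,x))\,ds.\]
Below, $\chi_0(t)$ is a smooth function supported near $0$, with $\chi_0(0)=1$.

If \eqref{exit} fails, the characteristics from a neighborhood of some $x_0$ stay in $\Omega$ throughout $[0,T]$. Take $W=w_0\chi_0$, and take $f\ne0$ supported near $x_0$. If both supports are small, $\tilde u$ vanishes near the lateral boundary, and $(j\tilde u,jf)$ is the required sequence. From now on we assume that \eqref{exit} holds and \eqref{direction} fails.

\emph{Step 1. Choice of a point and a covector.}
Let $\Omega_*$ be the set of $x\in\Omega$ such that $\tau(x)<T$, the boundary is $C^1$ near $e(x)$, and $a\cdot\nu>0$ at $e(x)$. It has full measure by \eqref{area}. By the implicit function theorem, it is open and $\tau$ is continuous on it.

Let $O$ be the non-empty open set of $(x,t)$ with $x\in\Omega$, $0<t<\tau(x)$, and $\partial_ta\wedge a\ne0$ at $(y,t)$, where $y:=X(t,x)$. Put $Y(y,t):=D_xX(t,x)a(x,0)$. This field does not vanish and satisfies $LY=(Y\cdot\nabla)a$. Each of the conditions
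\[x\in\Omega_*,\quad y\in\Omega_*,\quad x\ne y,\quad a(y,t)\wedge a(y,0)\ne0,\quad a(y,t)\wedge Y(y,t)\ne0\]
holds on an open dense subset of $O$. This is clear for the first two, and the third follows from \eqref{nonzero}. If the fourth failed on an open set, then $\partial_ta\wedge a$ would vanish there. If $a=\mu Y$ on an open set, then $La=(L\mu)Y+(a\cdot\nabla)a$, so $\partial_ta=(L\mu)Y$ would again be parallel to $a$.

Fix $(x_0,t_0)\in O$ satisfying all five conditions, and put $y_0:=X(t_0,x_0)$. There is $\xi\in\R^d$ with
\[\xi\cdot a(y_0,t_0)=0,\qquad\xi\cdot a(y_0,0)\ne0,\qquad\xi\cdot Y(y_0,t_0)\ne0.\]
Let $\Theta(y):=\xi\cdot y+\kappa|y-y_0|^2$ and $\Psi(x,t):=\Theta(X(t,x))$. For large $\kappa$, we have $\partial_t\Psi=0$ and $\partial_t^2\Psi>0$ at $(x_0,t_0)$. For $x$ near $x_0$, let $\Phi(x)$ be the value of $\Psi(x,\cdot)$ at its critical point near $t_0$. Then
\[a(x_0,0)\cdot\nabla\Phi(x_0)=\xi\cdot Y(y_0,t_0)\ne0,\qquad a(y_0,0)\cdot\nabla\Theta(y_0)\ne0.\]

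\emph{Step 2. Choice of $R$.}
Take disjoint balls $N_0\ni x_0$ and $N_1\ni y_0$ with closures in $\Omega_*$, such that $a(\cdot,0)\cdot\nabla\Phi\ne0$ on $\overline{N_0}$ and $a(\cdot,0)\cdot\nabla\Theta\ne0$ on $\overline{N_1}$. Choose real cut-off functions $\zeta\in C_c^\infty(N_0)$, $b_1\in C_c^\infty(N_1)$, and $\chi_1(t)$, equal to $1$ at $x_0$, $y_0$, and $t_0$, respectively. We require
\[0<t<\tau(x),\quad X(t,x)\in N_1,\quad\partial_t^2\Psi>0\qquad\text{on }\supp\zeta\times\supp\chi_1.\]
Next choose $\chi_0$ with short support. We require that a characteristic meeting $\supp\zeta$ (respectively $\supp b_1$) during this time interval stay in $N_0$ (respectively $N_1$) throughout it, and that $\Phi$ (respectively $\Theta$) have non-zero derivative along it. Set
\[W(x,t):=w_0(x)\chi_0(t)+\zeta(x)\chi_1(t).\]
Write $If(x):=\int_0^TW(x,t)f(X(t,x))\,dt=I_0f+I_1f$, according to the two terms of $W$.

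Let $f$ be smooth and supported in $\supp\zeta\cup\supp b_1$. Then $W(x,t)f(X(t,x))$ is supported in a fixed compact subset of $\{x\in\Omega_*,\ t<\tau(x)\}$. The set $\{(X(t,x),t)\mid x\in\Omega_*,\ 0\le t\le\tau(x)\}$ is relatively open in $\overline Q$. Define $u:=\tilde u$ on this set and $u:=0$ on the rest of $\overline Q$. Then $u$ is smooth and solves \eqref{problem}. Near each point of the lateral boundary, $u$ equals either $0$ or $If(x)/E(x,t)$. It therefore suffices to find such $f$ with large $L^2$ norm and with $If$ bounded in $C^1$.

\emph{Step 3. Cancellation.}
In this step, remainders are measured in $C^1$ as $\lambda\to\infty$. Stationary phase with parameters \cite[Theorem 7.7.6]{H} gives
\[I_1(b_1e^{i\lambda\Theta})=\lambda^{-1/2}\zeta c_*e^{i\lambda\Phi}+O(\lambda^{-1/2}),\]
where $c_*$ is smooth and $c_*(x_0)\ne0$. Put $b_0:=i\zeta c_*\,(a(\cdot,0)\cdot\nabla\Phi)/w_0$. The phases in $I_0$ are non-stationary, so repeated integration by parts leaves only the contribution of $t=0$:
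\[I_0(b_1e^{i\lambda\Theta})=O(1),\qquad I_0(b_0e^{i\lambda\Phi})=-\lambda^{-1}\zeta c_*e^{i\lambda\Phi}+O(\lambda^{-1}).\]
Also $I_1(b_0e^{i\lambda\Phi})=0$, because $N_0\cap N_1=\emptyset$. Hence
\[f_\lambda:=b_1e^{i\lambda\Theta}+\lambda^{1/2}b_0e^{i\lambda\Phi}\]
satisfies $If_\lambda=O(1)$ and $\|f_\lambda\|_{L^2(\Omega)}\ge\lambda^{1/2}\|b_0\|_{L^2(\Omega)}\to\infty$. Since $W$ is real, we may take the real or the imaginary part of $f_\lambda$.\qed

\subsection{Proof of Theorem \ref{gevrey}}
After multiplication by a cut-off function equal to $1$ near $\overline\Omega$, we may assume $a,q,r\in\mathcal G^\sigma(\R^d)$. By compactness, there are bounded open sets $\Omega\Subset\Omega_1\Subset\Omega_2$ and $c>0$ such that $a\cdot\nabla\varphi\ge c$ and $|r(\cdot,0)|\ge c$ on $\Omega_2$, and no characteristic stays in $\Omega_2$ throughout $[0,T]$. Choose $\omega\in G^\sigma(\R^d)$, supported in $\Omega_1$, with $\omega\,r(\cdot,0)=1$ on $\Omega$.

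\emph{Step 1. A cut-off along the flow.}
Take $\mu\in G^\sigma(\R^d)$ with $\mu\ge0$, $\mu=0$ on $\overline\Omega$, and $\mu=1$ outside $\Omega_1$. Solve $Lw=\mu$ with $w(\cdot,0)=0$. Lemma \ref{transport} gives $|w(t)|_n\le C^n$ for every $n$. The terms with $|\beta|=n$ in this bound, together with the equation, show that $w\in\mathcal G^\sigma(\R^d)$.

Since $a$ is bounded, there is $\theta>0$ such that $w(X(t,x),t)\ge\theta$ whenever $X([0,t],x)$ meets both $\Omega_1$ and the complement of $\Omega_2$. Let $\kappa:=\Xi(w)$, where $\Xi\in G^\sigma(\R)$ satisfies $0\le\Xi\le1$, $\Xi(0)=1$, and $\Xi=0$ on $[\theta/2,\infty)$. Then $L\kappa=0$ in $Q$, $\kappa(\cdot,0)=1$, and $\kappa(\cdot,T)=0$ on $\Omega$. Replacing $(u,r)$ by $(\kappa u,\kappa r)$, we may assume that $u(\cdot,T)=r(\cdot,T)=0$ on $\Omega$ and that $\supp r\subset\{w\le\theta/2\}$.

\emph{Step 2. A dual Volterra equation.}
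Put $H(t)z:=\operatorname{div}(az)-qz$ and $H'(t)z:=\operatorname{div}(z\,\partial_ta)-z\,\partial_tq$. Let $\Pi(t,s)$ be the solution operator of $\partial_tz+H(t)z=0$; it transports supports along the characteristics. Write $\langle f,g\rangle:=\int_\Omega fg\,dx$. For smooth $g$ and $z(t):=\Pi(t,0)g$, Green's formula gives
\begin{equation}\label{green}
\int_0^T\langle f,r(t)z(t)\rangle\,dt=\Lambda(g):=\int_{\Sigma_+}(a\cdot\nu)uz\,dSdt,\qquad|\Lambda(g)|\le C\mathcal E\|g\|_{L^\infty}.
\end{equation}
The function $y:=Hz=-\partial_tz$ solves $\partial_ty+Hy=H'z$. Hence
\[\Pi(t,0)H(0)g=-\partial_tz(t)-\int_0^t\Pi(t,s)H'(s)z(s)\,ds.\]
Apply \eqref{green} to $H(0)g$, integrate the term containing $\partial_tz$ by parts in $t$, and then replace $g$ by $\omega g$. The result is
\begin{equation}\label{dual}
\langle f,g\rangle=\Lambda\big(H(0)(\omega g)\big)+\int_0^T\langle f,\mathcal K(t)g\rangle\,dt,
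\end{equation}
where
\[\mathcal K(t)g:=-\partial_tr(t)\,\Pi(t,0)(\omega g)+r(t)\int_0^t\Pi(t,s)H'(s)\Pi(s,0)(\omega g)\,ds.\]
Put $g_j:=\mathcal K(t_j)\cdots\mathcal K(t_1)g$, regarded as a function of $(t_1,\dots,t_j)\in[0,T]^j$. Iterating \eqref{dual}, we get
\begin{equation}\label{iterated}
|\langle f,g\rangle|\le C\mathcal E\Big(\|g\|_{C^1}+\sum_{j=1}^{N-1}\int_{[0,T]^j}\|g_j\|_{C^1}\Big)+\int_{[0,T]^N}|\langle f,g_N\rangle|.
\end{equation}

By Step 1, every point of $\supp\mathcal K(t)g$ has the form $X(t,x)$, with $x\in\Omega_1\cap\supp g$ and $X([0,t],x)\subset\Omega_2$. Therefore
\begin{equation}\label{support}
\supp g_j\subset\Omega_2\cap\Big\{\varphi\ge\inf_{\Omega_1\cap\supp g}\varphi+c(t_1+\dots+t_j)\Big\}.
\end{equation}
Lemma \ref{transport}, with $\rho_0$ adapted to all the coefficients in $\mathcal K$, gives
\[|\mathcal K(t)g|_{m-1}\le Ce^{Cnt}(1+n^\sigma t)|g|_m,\qquad1\le m\le n.\]
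The point is that the term which loses a derivative carries a factor $t$. We apply this bound $j$ times with $n=j+1$. The simplex $\Delta_j(\delta):=\{t_i\ge0,\ t_1+\dots+t_j\le\delta\}$ has volume $\delta^j/j!$, and on it $\prod_i(1+n^\sigma t_i)\le(1+n^\sigma\delta/j)^j$. Since also $\|\cdot\|_{C^1}\le Cn|\cdot|_1$, we obtain
\begin{equation}\label{simplex}
\int_{\Delta_j(\delta)}\|g_j\|_{C^1}\le\Big[Ce^{C\delta}\delta\big(j^{-1}+\delta j^{\sigma-2}\big)\Big]^j|g|_{j+1}.
\end{equation}
Here $C$ is independent of $j$, $\delta$, and $g$, and the last norm is taken with $n=j+1$.

\emph{Step 3. Uniqueness.}
The classes increase with $\sigma$, so we may take $\sigma=2$. Suppose that $\mathcal E=0$ and $f\ne0$, and put $\varphi_*:=\max_{\supp f}\varphi$. Fix $\delta$ so small that the bracket in \eqref{simplex} is at most $1/2$ for all $j$. Let $g\in G^{3/2}(\R^d)$ have compact support in $\{\varphi>\varphi_*-c\delta\}$. Since $j!\le n^j$ for $j\le n$,
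\[|g|_n\le C_g\sum_{j\le n}(C_g/n)^jj!^{1/2}\le C_g\sum_{j\ge0}C_g^j\,j!^{-1/2}<\infty\]
uniformly in $n$. By \eqref{support}, only $\Delta_N(\delta)$ contributes to the last term of \eqref{iterated}. Letting $N\to\infty$ gives $\langle f,g\rangle=0$. Thus $f=0$ on $\{\varphi>\varphi_*-c\delta\}$, which contradicts the definition of $\varphi_*$.

\emph{Step 4. Stability.}
Let $\sigma<2$, $g(x):=e^{-i\xi\cdot x}$, and $\delta:=c^{-1}\operatorname{osc}_{\Omega_2}\varphi$. By \eqref{support}, $g_j=0$ outside $\Delta_j(\delta)$. The bracket in \eqref{simplex} now tends to zero as $j\to\infty$. Moreover, $\rho^j/j!\le\rho_0^j/j!^\sigma$ for $j\le n$, so \eqref{series} gives $|g|_n\le\exp(C|\xi|^{1/\sigma})$. Letting $N\to\infty$ in \eqref{iterated} proves the bound on $\hat f$.

Splitting the frequencies at $|\xi|=\lambda\ge1$, we find
\[\|f\|_{L^2(\Omega)}\le C\mathcal E\exp(C\lambda^{1/\sigma})+M\lambda^{-s}.\]
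If $M/\mathcal E$ is large, choose $\lambda$ with $C\lambda^{1/\sigma}=\frac12\log(M/\mathcal E)$. Otherwise the assertion follows from $\|f\|_{L^2(\Omega)}\le M$.\qed

\subsection{Proof of Theorem \ref{counter}}
By translation and by scaling $x$ and $t$ together, we may assume that $B$ is the unit ball. We work for all $t\ge0$. We shall construct a complex function $U$ supported in $\overline B$ and a real function $\psi$ such that the curves
\[X(t,x):=x+te_1+\psi(x,t)e_2\]
satisfy
\begin{equation}\label{goal}
U(x)+\int_0^\infty\partial_2U(X(t,x))\,\partial_t\psi(x,t)\,dt=0\quad\text{for all }x.
\end{equation}
This says that $\partial_1U$ has integral zero along each of these curves.

\emph{Step 1. Parameters.}
In case (a), put $\sigma:=3$. In both cases, fix $\epsilon,\gamma>0$ and $\sigma'>1$ with $2/\sigma<1-2\epsilon$ and $1+\gamma<\sigma-\sigma'$. Put
\[K_k:=e^k,\qquad\delta_k:=e^{-(1-\epsilon)k},\qquad S(\zeta):=e^{(1-2\epsilon)\zeta},\]
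and
\[\text{(a)}\ \ \lambda_k:=\exp(k^{3/2}),\ \ m_j:=j!^{\sigma-1}e^{j(j-1)};\qquad\text{(b)}\ \ \lambda_k:=e^{2k},\ \ m_j:=j!^{\sigma-1}.\]
We use the norms of Lemma \ref{composition}. The index $k$ ranges over $k\ge n$, where $n$ is large. All terms $o(k)$ below are uniform in $n\le k$ and in the sequence $(c_k)$ of Step 3. In both cases, $\lambda_k\ge e^{2k}$ and $\lambda_{k+1}/\lambda_k=e^{o(k)}$.

We need two estimates. First, if $|\partial^\beta g|\le M(Ck^{1+\gamma})^{|\beta|}|\beta|!^{\sigma'}$ on $V$, then \eqref{series} gives
\begin{equation}\label{tame}
\|g\|_{V,2}\le M\sum_j(C'k^{1+\gamma})^jj!^{\sigma'-\sigma}\le Me^{o(k)}.
\end{equation}
Second, if $\xi\in\R^d$ and $|\xi|\le C\lambda_{k+1}$, then
\begin{equation}\label{wave}
\|e^{i\xi\cdot x}\|_{\R^d}\le\sum_j\frac{(d|\xi|)^j}{j!\,m_j}\le\exp\big(o(S(k))\big).
\end{equation}
Indeed, the sum is at most $\exp(Ck^3)$ in case (a), and at most $\exp(Ce^{2k/\sigma})$ in case (b).

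\emph{Step 2. The function $U$.}
On $B$, put $\zeta(x):=(1-|x|^2)^{-1/\gamma}$ and
\[h_k:=S(\zeta)\big(1+(\zeta-k)^2\big),\qquad g_k:=\exp\big(iK_kx_1+i\lambda_kx_2-h_k\big).\]
Let $z_k:=\zeta-k$ for $k>n$, and let $z_n:=\max(\zeta-n,0)$. Choose real functions $\chi,\eta,\theta\in G^{\sigma'}(\R)$ such that
\begin{itemize}
\item $\chi=1$ on $[-0.9,0.9]$ and $\supp\chi\subset[-1,1]$;
\item $\eta=1$ on $[-0.7,0.7]$ and $\supp\eta\subset[-0.8,0.8]$;
\item $\theta=0$ on $(-\infty,0.6]$ and $\theta=1$ on $[0.7,\infty)$.
\end{itemize}
Define $U_k:=\chi(z_k)g_k$ and $U:=\sum_{k\ge n}U_k$, extended by zero outside $B$. The sum is locally finite in $B$. For $k>n$, we have $|\partial^\beta U_k|\le C_\beta\lambda_k^{|\beta|}e^{-S(k-1)}$, which tends to zero. Hence $U\in C^\infty(\R^d)$. Also $U(0)=e^{-h_n(0)}>0$.

Around each point with $\zeta\le k+3$, the function $\zeta$ extends holomorphically to the polydisc of radius $c'k^{-1-\gamma}$ and varies there by at most $Cc'$, provided $c'>0$ is small. By Cauchy's estimates, \eqref{tame} applies on $\{|z_k|\le3\}$ to $\nabla h_k$, with $M=S(k)e^{o(k)}$. It also applies to $\chi(z_k)$, $\eta(z_k)$, $\theta(\pm z_k)$, and their gradients, with $M=e^{o(k)}$.

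On $\{|\zeta-k|\le0.4\}$ we have
\[h_{k\pm1}-h_k=S(\zeta)\big(1\mp2(\zeta-k)\big)\ge S(\zeta)/5.\]
For small $c'$, the real part of this function remains above a fixed positive multiple of $S(k)$ on the polydiscs. Hence \eqref{tame} and \eqref{wave} give, for some $c_0>0$,
\begin{equation}\label{dominance}
\|g_{k\pm1}/g_k\|_{\{|\zeta-k|\le0.4\}}\le e^{-c_0S(k)}.
\end{equation}

\emph{Step 3. The curves.}
Let $\mathcal C$ be the set of sequences $(c_k)_{k\ge n}$ of smooth complex functions with
\[\supp c_k\subset\{|z_k|\le0.8\},\qquad\|c_k\|_{\R^d}\le e^{\epsilon k/4}.\]
Fix a real $b\in C_c^\infty(0,1)$ with integral $1$, and put $b_k(t):=\delta_k^{-1}b(t/\delta_k)$. Given a sequence in $\mathcal C$, define $\psi$ by $\psi(\cdot,0)=0$ and
\begin{equation}\label{psi}
\partial_t\psi(x,t):=\sum_{k\ge n}\frac{c_k(x)e^{-iK_kt}-\overline{c_k(x)}e^{iK_kt}}{i\lambda_k}\,b_k(t).
\end{equation}
This function is real. One integration by parts gives
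\begin{equation}\label{oscillation}
\Big|\int_0^te^{i\omega s}b_k(s)\,ds\Big|\le\frac C{|\omega|\delta_k}\quad(\omega\in\R\setminus\{0\}),\qquad\text{and we note that }K_k\delta_k=e^{\epsilon k}.
\end{equation}

On $V_k:=\{|z_k|\le2\}$, only the terms of \eqref{psi} with index between $k-2$ and $k+2$ occur. There, $\partial_t\psi=0$ for $t\ge\delta_{k-2}$, and
\begin{equation}\label{psibounds}
\lambda_k\int_0^\infty\|\partial_t\psi\|_{V_k}\,dt\le e^{\epsilon k/4+o(k)},\qquad\lambda_k\|\psi(\cdot,t)\|_{V_k}\le e^{-3\epsilon k/4+o(k)}.
\end{equation}
Let $0\le t\le\delta_{k-2}$. The components of $X-x$ then have norm at most $C\delta_k$ on $V_k$. In particular, for $x\in V_k$, the segment from $x$ to $X(t,x)$ lies in $B$, and $\zeta$ varies along it by less than $0.1$. Integrating $\nabla h_k$ along this segment and using Lemma \ref{composition}, we get
\[\|h_k(X)-h_k\|_{V_k}\le S(k)\delta_ke^{o(k)}=e^{-\epsilon k+o(k)}.\]
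We also have
\[g_k(X)=g_ke^{iK_kt}\exp\big(i\lambda_k\psi-h_k(X)+h_k\big),\qquad\partial_2g_k=(i\lambda_k-\partial_2h_k)g_k.\]
Since the norm is submultiplicative, it follows that $\|g_k(X)/g_k\|_{V_k}\le2$ and
\begin{equation}\label{derivative}
\partial_2g_k(X)=i\lambda_kg_ke^{iK_kt}(1+\varrho_k),\qquad\|\varrho_k\|_{V_k}\le e^{-3\epsilon k/4+o(k)}.
\end{equation}

Define $N_k$ on $V_k$ by
\[g_k+\int_0^\infty\partial_2g_k(X)\,\partial_t\psi\,dt=g_k(1+c_k+N_k).\]
In $i\lambda_k\int e^{iK_kt}\partial_t\psi\,dt$, the resonant term of \eqref{psi} contributes exactly $c_k$. Every other term oscillates with frequency at least $K_k/2$, so by \eqref{oscillation} it contributes at most $e^{-3\epsilon k/4+o(k)}$ in norm. By \eqref{psibounds} and \eqref{derivative}, the contribution of $\varrho_k$ is at most $e^{-\epsilon k/2+o(k)}$. Thus $\|N_k\|_{V_k}\le1$.

The contribution of $U_k$ to the left-hand side of \eqref{goal} is
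\[E_k:=U_k+\int_0^\infty\partial_2U_k(X)\,\partial_t\psi\,dt.\]
By the bound on the variation of $\zeta$, it is supported in $\{|z_k|\le1.1\}$, and
\begin{equation}\label{Ek}
E_k=g_k(1+c_k+N_k)\quad\text{on }\{|z_k|\le0.8\}.
\end{equation}
The estimates above, and Lemma \ref{composition} applied to $\chi(z_k)$ and its gradient, also give $\|E_k/g_k\|_{V_k}\le e^{\epsilon k/4+o(k)}$.

\emph{Step 4. A fixed point.}
We assign the two edges of each $E_k$ to the neighboring modes, which dominate there. With the first term omitted when $k=n$, put
\[Z_k:=\frac{\theta(z_{k-1})E_{k-1}+\theta(-z_{k+1})E_{k+1}}{g_k}.\]
This function is supported in $\{|\zeta-k|\le0.4\}$. By \eqref{dominance} and the bound on $E_{k\pm1}/g_{k\pm1}$, we have $\|Z_k\|_{\R^d}\le1$. Therefore
\[(c_k)\longmapsto\big(-\eta(z_k)(1+N_k)-Z_k\big)\]
has components of norm at most $e^{o(k)}$, and maps $\mathcal C$ into itself when $n$ is large.

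The set $\mathcal C$ is convex. By the Arzel\`a--Ascoli theorem and Fatou's lemma, it is compact in the countable product of copies of $C^\infty(\R^d;\mathbb C)$. The map is continuous, since each component depends on finitely many $c_j$, through compositions with smooth functions and integration over a bounded interval. The Schauder--Tychonoff theorem provides a fixed point, which we now use.

By \eqref{Ek}, $E_k=-g_kZ_k$ on $\{|z_k|\le0.7\}$. The function $1-\theta(z_k)-\theta(-z_k)$ is supported in this set and equals $1$ on $\supp Z_k$. Hence
\[\big(1-\theta(z_k)-\theta(-z_k)\big)E_k+g_kZ_k=0\]
everywhere. Summing over $k$ and using $\theta(-z_n)=0$, we get $\sum_kE_k=0$. This is \eqref{goal}.

\emph{Step 5. Conclusion.}
By \eqref{psi} and \eqref{oscillation}, for every $j\ge0$,
\[\sup_t\|\partial_t^j\psi\|_{\R^d}\le C_j\sum_{k\ge n}\lambda_k^{-1}e^{(j-3\epsilon/4)k}.\]
The series converges for all $j$ in case (a), and for $j\le2$ in case (b). Its sum then tends to zero as $n\to\infty$. For large $n$, each $X(t,\cdot)$ is therefore a diffeomorphism of $\R^d$. Define
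\[f:=\operatorname{Re}\partial_1U,\qquad\alpha(X(t,x),t):=\partial_t\psi(x,t),\qquad u(X(t,x),t):=\int_0^tf(X(s,x))\,ds.\]
The equation and the initial conditions hold by construction. We have $f\not\equiv0$, because $\operatorname{Re}U$ is non-zero and compactly supported. The chain rule gives the asserted smoothness of $u$ and $\alpha$, and the smallness of $\alpha$ in $C^N$ or $C^1$.

For the Gevrey bound in case (b), write $X(t,\cdot)^{-1}(y)=y-te_1+w(y,t)e_2$, so that $w=-\psi(y-te_1+we_2,t)$. Successive approximation starting from $0$ converges uniformly to $w$. Lemma \ref{composition}, applied to a translate of $\psi$, keeps the approximations in the ball $\|w\|_{\R^d,1/2}\le1/2$, so $w$ also lies in this ball. The same lemma then bounds $\alpha$ and $(\partial_t^2\psi)\circ X^{-1}$ in $G^\sigma(\R^d)$, uniformly in $t$. Since $\partial_t\alpha=(\partial_t^2\psi)\circ X^{-1}-\partial_1\alpha-\alpha\,\partial_2\alpha$, we conclude that $\alpha\in\mathcal G^\sigma(\R^d)$.

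It remains to check the supports. Integrating $\frac d{ds}U(X)=\partial_1U(X)+\partial_2U(X)\partial_s\psi$ and using \eqref{goal}, we get
\[u(X(t,x),t)=\operatorname{Re}\Big(U(X(t,x))+\int_t^\infty\partial_2U(X(s,x))\,\partial_s\psi(x,s)\,ds\Big).\]
Suppose that $X(t,x)\notin B$. If $x\notin B$, then $\psi(x,\cdot)=0$. If $x\in B$, then $x\in V_k$ for some $k$, and Step 3 shows that $t>\delta_{k-2}$. In both cases $\partial_s\psi(x,s)=0$ for all $s\ge t$. Hence $u$ and $\alpha$ vanish outside $B$.\qed

\subsection{Proof of Corollary \ref{ICP}}
For (i), apply Theorem \ref{stability} with $u=u_1-u_2$, $p=p_1$, $R=-u_2$, and $f=p_1-p_2$. The constant is uniform because the integral in \eqref{volterra} is at most $\|k\|_{L^2(0,T)}(2sc)^{-1/2}$. For (ii), take $u$ and $f$ from Theorem \ref{counter}(a), and set $(p_1,u_1):=(f,e^{-u})$ and $(p_2,u_2):=(0,1)$.\qed

\section{Appendix}
\subsection{Proof of Lemma \ref{trace}}
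The map $\pi(y,t):=X(t,\cdot)^{-1}(y)$ is of class $C^1$. Its differential sends $(\dot y,\dot t)$ to $(D_xX)^{-1}(\dot y-a\dot t)$. Its tangential Jacobian on the Lipschitz hypersurface $\partial\Omega\times[0,T]$ is therefore $|a\cdot\nu|/\det D_xX$ almost everywhere.

The map $e$ is Borel, and $\Sigma_0=\{z\mid\pi(z)\in\Omega,\ e(\pi(z))=z\}$ is a Borel set which $\pi$ maps bijectively onto $\Omega$. At an exit point the characteristic arrives from inside $\Omega$, so $a\cdot\nu\ge0$ wherever the boundary is differentiable. The area formula \cite[3.2.20]{F} now gives \eqref{area}.

The last assertion is clear for $w\in C^1(\overline Q)$. In general, approximate $w$ in $H^1(Q)$ by such functions $w_j$. By the trace theorem and \eqref{area}, $w_j(\cdot,0)$ and $w_j\circ e$ converge in $L^2(\Omega)$. By a change of variables, $w_j$ and $Lw_j$, evaluated along the characteristics, converge in $L^2(\{0<t<\tau(x)\})$. A subsequence therefore converges in $H^1(0,\tau(x))$, together with its end values, for almost every $x$.\qed

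\subsection{Proof of Lemma \ref{transport}}
The first two inequalities follow from Leibniz' rule and from $(\beta+e_i)!=(\beta_i+1)\beta!$. Let $|\partial^\beta h|\le C_0^{|\beta|+1}|\beta|!^\sigma$ for $h\in\mathcal A$, and choose $\rho_0$ with $C_0d\rho_0\le1/2$. For $1\le j\le n$ we have $j!\le n^{j-1}$, so
\[\sum_{|\beta|=j}\frac{\rho^j}{\beta!}\|\partial^\beta h\|_{L^\infty}\le C_0(C_0d\rho)^jj!^{\sigma-1}\le C_0^2d\rho\,2^{1-j}.\]
Thus $|h|_m\le C$ and $|h|_m-|h|_0\le C\rho$.

Now apply $\partial^\beta$ to $Lz=bz+F$, integrate along the characteristics, and sum with the weights $\rho^{|\beta|}/\beta!$. The commutators with $a\cdot\nabla$ contribute at most
\[\sum_i\big(|a^i|_m-|a^i|_0\big)|\partial_iz|_{m-1}\le C\rho\,\frac m\rho\,|z|_m\le Cn|z|_m\]
to the integrand, and $|bz|_m\le C|z|_m$. Gronwall's inequality gives the result.\qed

\subsection{Proof of Lemma \ref{composition}}
Put $\mu_j:=m_j/m_{j-1}$. Since $\mu_j$ is non-decreasing, $m_jm_l\le m_{j+l}$, and Leibniz' rule gives the product estimate. Next, if $j_1,\dots,j_l\ge1$ have sum $J$, then
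\[m_l\,m_{j_1}\cdots m_{j_l}\le m_J.\]
Indeed, as $\mu_1=1$, the product $m_{j_1}\cdots m_{j_l}$ consists of $J-l$ factors $\mu_i$ with $i\ge2$. When these are arranged in increasing order, the $s$-th is at most $\mu_{s+1}\le\mu_{l+s}$.

Substituting the Taylor series of $Y$ into that of $g$ and using this inequality term by term, we obtain
\[\|g\circ Y\|_{V,\rho}\le\sum_\gamma\frac{\sup_{V'}|\partial^\gamma g|}{\gamma!\,m_{|\gamma|}}\prod_{i=1}^d\Big(\sum_{\beta\ne0}\frac{\rho^{|\beta|}\sup_V|\partial^\beta Y_i|}{\beta!\,m_{|\beta|}}\Big)^{\gamma_i}.\]
Each inner sum is at most $\rho+\|y_i\|_{V,\rho}\le2\rho$.\qed

\end{document}
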